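# The Hitchin Model and the Reduction Anomaly of Poisson–quasi–Nijenhuis Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the twisted Poisson–quasi–Nijenhuis structure on the target of the Hitchin sigma model descends to a reduced space. For constraint submanifolds of constant rank, the necessary and sufficient conditions are one linear algebraic condition and the vanishing of an anomaly, made of periods of the flux $H$ along the fibres of the reduction. For Hamiltonian actions, the first condition is automatic and the anomaly is a homomorphism on the fundamental group. Hence, reduction by a compact semisimple group is possible at every free level, with no invariance assumption on the endomorphism or the fluxes. For any compact connected group, the quotient satisfies the structure equations, but its fluxes obey Bianchi identities of Green–Schwarz type. A compact example shows that this defect cannot always be repaired. This settles the reduction problem raised by Zucchini.

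## 1. Introduction

Supersymmetric compactifications of type II strings with fluxes are naturally described by generalized complex geometry [1, 2]. This has motivated the construction of topological sigma models with such targets. One of them is Zucchini's Hitchin model [3]. In [4], he showed that its Batalin–Vilkovisky (BV) master equations define a wider geometry, a twisted version of the Poisson–quasi–Nijenhuis (PqN) geometry of Stiénon and Xu [5]. Its data are a Poisson bivector $P$, an endomorphism $J$ and two closed 3-forms $H$, $\Phi$. Antunes [6] studied the same data with one further integrability condition.

In [4], the Hitchin model was also coupled to a Weil model. The coupled master equations require only that the symmetry be Hamiltonian for $P$. The other tensors are then invariant up to infinitesimal $b$ transformations, with parameters certain 2-forms $\Upsilon_i$. Zucchini suggested that this weak invariance might suffice for reduction. He left that question open, together with the question of when a single $b$ transformation removes all the $\Upsilon_i$.

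Cordeiro and Nunes da Costa [7] later proved a reduction theorem for PqN structures, extending those of Marsden and Ratiu [8] and Vaisman [9]. They assume that $J$ preserves the constraint submanifold and is projectable, and that $H$ and $\Phi$ are basic. The recent treatment of Dirac–Nijenhuis structures in [10] likewise takes the descent of the endomorphism as a separate hypothesis.

In generalized complex geometry, Lin and Tolman [11] assume $\Upsilon_i=0$. Hu [12] and Bursztyn, Cavalcanti and Gualtieri [13] assume that the infinitesimal action on the Courant algebroid integrates to the group. Zambon [14] assumes that there are enough basic sections (see also [15]).

Here, we replace such hypotheses with a necessary and sufficient condition, for reduction along characteristic directions. Our results are the following.

1. A twisted PqN structure is reducible if and only if $J^t$ preserves a certain bundle of conormal covectors and an explicit anomaly vanishes (Theorem 1).
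2. In the presence of an anomaly, the quotient by a compact group still satisfies the structure equations, but with $d\bar H=F^i\wedge\varpi_i$ and $d\bar\Phi=F^i\wedge i_{\bar J}\varpi_i$ (Theorem 2).
3. For a proper Hamiltonian action of $G$, the $\Upsilon_i$ can be removed exactly when a homomorphism $\pi_1(G)\to\Omega^2(M)$ vanishes. For compact $G$, their removability near the level set is equivalent to reducibility (Theorem 3).
4. The anomaly can forbid every choice of closed fluxes on the quotient (Theorem 4). In particular, the suggestion of [4] is false for the circle, although it is true for compact semisimple groups.

For generalized complex structures, the sufficiency of our conditions can be extracted from [12–14], and we claim no novelty for it. Other borrowed ideas are credited where they occur.

Sect. 2 fixes the form of the structure equations. Sect. 3 constructs the anomaly, and sect. 4 proves the reduction theorems. Sect. 5 treats Hamiltonian actions. Sect. 6 contains the obstruction to closed fluxes and the examples, and sect. 7 comments on the scope of the results. Two technical points are deferred to the appendices.

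## 2. The Hitchin model

Manifolds are smooth, Hausdorff and second countable. We write $l$ for Lie derivation and $i$ for contraction. For an endomorphism $A$ of $TM$ and a form $\omega$, we let $i_A\omega$ be the sum of the terms obtained by inserting $A$ in one argument of $\omega$. We let $j_A\omega$ be the sum of those obtained by inserting it in two distinct arguments.

We keep the sign conventions of [4]. For a 1-form $\alpha$, a 2-form $\beta$ and functions $f$, $g$, set
$$u_\alpha^a=-P^{ab}\alpha_b,\qquad u_f=u_{df},\qquad \{f,g\}=u_fg,\qquad (P\beta)^a{}_b=P^{ac}\beta_{cb}.$$
Then
$$\alpha(P\beta X)=\beta(u_\alpha,X). \tag{2.1}$$

The model has superfields $x:T[1]\Sigma\to M$ and $y$, a section of $x^*T^*[1]M$. Its BV form and actions are
$$\Omega=\int\varrho\,\Big[\delta x^a\delta y_a-\tfrac12H_{abc}\delta x^adx^b\delta x^c\Big],\qquad S_1=\int\varrho\,y_adx^a+2\int_\Gamma x^*H,$$
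$$S_2=\int\varrho\,\Big[\tfrac12P^{ab}y_ay_b+J^a{}_by_adx^b\Big]+\int_\Gamma x^*\Phi, \tag{2.2}$$
where $\partial\Gamma=\Sigma$, the forms $H$, $\Phi$ are closed, and $JP=PJ^t$.

For a function $f$, define
$$\tau_f=J^tdf,\qquad \Upsilon_f=d\tau_f-i_{u_f}H. \tag{2.3}$$
The master equations amount to the vanishing of three tensors $A_H$, $B_H$, $C_H$. Their contractions with the differential of an arbitrary function are computed in sect. 5 of [4]. They show that the three tensors vanish if and only if, for every $f$,
$$l_{u_f}P=0, \tag{2.4a}$$
$$l_{u_f}J=P\Upsilon_f, \tag{2.4b}$$
$$i_{u_f}\Phi-d(J^t\tau_f)+i_J\Upsilon_f=0. \tag{2.4c}$$
We call (2.4), together with $JP=PJ^t$, the *structure equations*. They make sense for arbitrary 3-forms $H$, $\Phi$. A *twisted PqN structure* is a solution $(H,P,J,\Phi)$ with $H$ and $\Phi$ closed.

Two subclasses will be tracked. Put
$$W=i_J\Phi-j_JH.$$
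In the present conventions, the additional condition of [5–7] is $dW=0$. A twisted generalized complex structure is a twisted PqN structure together with a 2-form $Q$ such that $Q_J(X,Y)=Q(X,JY)$ is skew and [4, 16]
$$\Phi=dQ,\qquad J^2+PQ+1=0,\qquad dQ_J=W+H. \tag{2.5}$$

A 2-form $b$ acts by
$$H'=H+db,\quad P'=P,\quad J'=J-Pb,\quad \Phi'=\Phi+d\phi,\qquad \phi=i_Jb-\tfrac12i_{Pb}b. \tag{2.6}$$
This is an action of the additive group $\Omega^2(M)$, and
$$\Upsilon'_f=\Upsilon_f-l_{u_f}b. \tag{2.7}$$
It preserves the structure equations and the form $dW$ (see app. A). With $Q'=Q+\phi$, it is the usual $b$ transformation of generalized complex structures [2]. Quadruples related by (2.6) define the same sigma model up to a shift of $y$ [4]. We call them different *frames* of one structure.

## 3. The reduction anomaly

Fix a twisted PqN structure on $M$. Let $Z\subset M$ be a closed embedded submanifold with conormal bundle $N^*Z$, and set
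$$D=P(N^*Z),\qquad R=N^*Z\cap\ker P,\qquad V=D\cap TZ.$$
We assume throughout that $D$ has constant rank and that $V=\ker dq$ for a surjective submersion $q:Z\to\bar M$ with connected fibres. This covers coisotropic submanifolds with a smooth space of characteristic leaves, Poisson submanifolds, Poisson transversals and the moment map levels of sect. 5.

A subscript $Z$ denotes restriction to $TZ$. We fix smooth splittings
$$TZ=V\oplus T',\qquad D=V\oplus D',\qquad TM|_Z=V\oplus T'\oplus D'\oplus N'. \tag{3.1}$$

We first recall how $P$ reduces [8]. Call $f\in C^\infty(M)$ *admissible* if $df$ annihilates $D$, or equivalently if $u_f$ is tangent to $Z$. Then $f|_Z=q^*\bar f$ for a function $\bar f$ on $\bar M$.

The normal derivatives of a function along $Z$ can be prescribed freely. Therefore, by (3.1), every $\bar f$ arises in this way. Likewise, every vertical vector field on $Z$ equals $u_h|_Z$ for an admissible $h$ with $\bar h=0$.

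If $h$ vanishes on $Z$ and $f$, $g$ are admissible, then $\{h,f\}$ and $\{h,g\}$ vanish on $Z$. By the Jacobi identity, so does $\{h,\{f,g\}\}$. Thus, the admissible functions form a Poisson algebra, in which those vanishing on $Z$ form an ideal. The quotient algebra defines a Poisson bivector $\bar P$ on $\bar M$, and $u_f|_Z$ projects to $u_{\bar f}$. Pointwise,
$$dq(P\alpha)=\bar P\bar\alpha\quad\text{whenever}\quad \alpha|_D=0,\quad \alpha_Z=q^*\bar\alpha. \tag{3.2}$$

**Definition.** A frame is *adapted* if $J(TZ)\subset TZ$. The structure is *reducible* if, in some adapted frame, there are tensors $\bar J$, $\bar H$, $\bar\Phi$ on $\bar M$ with
$$dq\circ J_Z=\bar J\circ dq,\qquad H_Z=q^*\bar H,\qquad \Phi_Z=q^*\bar\Phi. \tag{3.3}$$

This is the notion of [7] for the distribution $D$, taken up to $b$ transformation. It is also the natural one for the sigma model. Constrain $x$ to lie in $Z$ and $y$ to annihilate $D$. Then $y|_{TZ}=q^*\bar y$, and we put $\bar x=q\circ x$. By (3.2) and (3.3), each term of (2.2) becomes the corresponding term for $(\bar x,\bar y)$, the Wess–Zumino terms being understood through their variations.

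**Lemma 1.** *An adapted frame exists if and only if $J^tR\subset R$. In an adapted frame, $J$ preserves $D$ and $V$. Any two adapted frames differ by a $b$ with $b(D,TZ)=0$, and any such $b$ preserves adaptedness.*

*Proof.* By (2.1), the frame $J-Pb$ is adapted exactly when
$$b(u_\alpha,X)=\alpha(JX),\qquad \alpha\in N^*Z,\quad X\in TZ. \tag{3.4}$$
The right side depends on $\alpha$ only through $u_\alpha$ if and only if $J^tR\subset N^*Z$. Since $J^t$ preserves $\ker P$, this means $J^tR\subset R$.

In that case, (3.4) prescribes a smooth bilinear form on $D\times TZ$. It is skew on $V\times V$, because $JP$ is skew. By (3.1), it extends to a 2-form on $TM|_Z$, and hence to $M$.

In an adapted frame, $J^t$ preserves $N^*Z$. So $JP=PJ^t$ shows that $J$ preserves $D$, and therefore $V$. The last assertion follows from (3.4). ∎

From now on the frame is adapted. Then $J_Z$ induces a section $\hat J$ of $q^*\mathrm{End}\,T\bar M$.

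Along a fibre of $q$, a section of a bundle pulled back from $\bar M$ is a function with values in a fixed vector space. It therefore has a fibrewise differential $d_V$. This applies in particular to a *horizontal* form $\beta$ on $Z$, that is, one killed by contraction with $V$. For vertical $v$, one has
$$(d_V\beta)(v)=l_v\beta=i_vd\beta,$$
and $\beta$ is a pullback from $\bar M$ exactly when $d_V\beta=0$.

For admissible $f$ and $g$, the fields $u_f$, $u_g$ are tangent to $Z$. Hence (2.3), (2.4b) and (2.4c) restrict to $Z$. Using (2.1), we obtain, for $X\in TZ$,
$$\Upsilon_{f,Z}=d(J_Z^tq^*d\bar f)-i_{u_f}H_Z, \tag{3.5a}$$
$$(q^*d\bar g)\big((l_{u_f}J_Z)X\big)=\Upsilon_{f,Z}(u_g,X), \tag{3.5b}$$
$$i_{u_f}\Phi_Z-d\big((J_Z^t)^2q^*d\bar f\big)+i_{J_Z}\Upsilon_{f,Z}=0. \tag{3.5c}$$

We shall also use a consequence of Cartan's formulas. If $K$ is a form with $i_wi_vK=0$, then
$$i_wi_vdK=l_vi_wK-l_wi_vK-i_{[v,w]}K. \tag{3.6}$$

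**Lemma 2.** *For vertical $v$, the 2-form $\eta(v)=-i_vH_Z$ is horizontal. Regarded as a fibrewise 1-form with values in $q^*\wedge^2T^*\bar M$, $\eta$ satisfies*
$$d_V\eta=0,\qquad d_V\hat J=\bar P\eta,\qquad i_v\Phi_Z=-i_{\hat J}\,\eta(v). \tag{3.7}$$

*Proof.* Write $v=u_f|_Z$ with $\bar f=0$. Then $\Upsilon_{f,Z}=\eta(v)$ by (3.5a). Taking $\bar g=0$ in (3.5b) shows that $\eta(v)$ is horizontal. The first relation in (3.7) is then (3.6) for the closed form $H_Z$.

For projectable $X$, the field $[v,X]$ is vertical, and so is $J[v,X]$. Hence
$$dq\big((l_vJ_Z)X\big)=(d_V\hat J)(v)\,dq(X).$$
With this, (3.5b) for general $g$ is the second relation. The third is (3.5c). ∎

We define the *anomaly* to be the family of periods
$$\mathfrak a(\gamma)=\oint_\gamma\eta\ \in\ \wedge^2T^*_{\bar x}\bar M,\qquad \gamma\in H_1(q^{-1}(\bar x),\mathbb Z). \tag{3.8}$$
By Lemma 1, a change of adapted frame has $b_Z$ horizontal, and it sends
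$$\eta\mapsto\eta-d_Vb_Z. \tag{3.9}$$
So the anomaly does not depend on the frame. Conversely, (3.1) shows that every horizontal 2-form on $Z$ is $b_Z$ for some $b$ with $b(D,TZ)=0$.

Integrating the second relation in (3.7) gives
$$\bar P\,\mathfrak a(\gamma)=0. \tag{3.10}$$

## 4. The reduced Hitchin model

By Lemma 2, the failure of $J$ and $\Phi$ to descend is controlled entirely by that of $H$. This leads to our main result.

**Theorem 1.** *A twisted PqN structure is reducible along $q:Z\to\bar M$ if and only if $J^tR\subset R$ and the anomaly vanishes.*

*In that case, $(\bar H,\bar P,\bar J,\bar\Phi)$ is a twisted PqN structure, unique up to $b$ transformation. If $dW=0$, then $d\bar W=0$. If the original structure is twisted generalized complex, so is the reduced one.*

We obtain it from a statement that allows for an anomaly. Suppose that $\theta^1,\dots,\theta^r$ are 1-forms on $Z$ with
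$$d\theta^i=q^*F^i,$$
whose restrictions to each fibre are linearly independent in cohomology. Suppose further that
$$\mathfrak a(\gamma)=\Big(\oint_\gamma\theta^i\Big)\varpi_i(\bar x) \tag{4.1}$$
for some $\varpi_i(\bar x)\in\wedge^2T^*_{\bar x}\bar M$, with summation over $i$. Condition (4.1) is automatic if the $\theta^i$ give a basis of $H^1(q^{-1}(\bar x),\mathbb R)$ for each $\bar x$. If the anomaly vanishes, we may take $r=0$.

**Theorem 2.** *Assume $J^tR\subset R$ and (4.1). Then the $\varpi_i$ are smooth and*
$$\bar P\varpi_i=0,\qquad d\varpi_i=0,\qquad d(i_{\bar J}\varpi_i)=0, \tag{4.2}$$
*where $\bar J$ is the projection of $J_Z$ in a suitable adapted frame. In that frame,*
$$H_Z=q^*\bar H-\theta^i\wedge q^*\varpi_i,\qquad \Phi_Z=q^*\bar\Phi-\theta^i\wedge q^*(i_{\bar J}\varpi_i). \tag{4.3}$$
*The quadruple $(\bar H,\bar P,\bar J,\bar\Phi)$ satisfies the structure equations, and*
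$$d\bar H=F^i\wedge\varpi_i,\qquad d\bar\Phi=F^i\wedge i_{\bar J}\varpi_i. \tag{4.4}$$

The decomposition of $H_Z$ in (4.3) is familiar from T-duality [17].

*Proof of Theorem 2.* In a given fibre, choose $r$ loops on which the $\theta^i$ have an invertible period matrix. These loops extend to smooth families of loops in the nearby fibres. Solving (4.1) shows that the $\varpi_i$ are smooth. By (3.10), $\bar P\varpi_i=0$.

The fibrewise closed form $\eta-\theta^i\otimes\varpi_i$ has no periods. By app. B, it equals $d_V\beta$ for a smooth horizontal 2-form $\beta$. By (3.9), we can therefore choose the frame so that
$$\eta(v)=\theta^i(v)\,q^*\varpi_i.$$
Now (3.7) gives $d_V\hat J=0$. So $\hat J$ is the pullback of an endomorphism $\bar J$, and
$$i_v\Phi_Z=-\theta^i(v)\,q^*(i_{\bar J}\varpi_i).$$

Thus, both $H_Z$ and $\Phi_Z$ are closed 3-forms $K$ with $i_vK=-\theta^i(v)q^*\psi_i$, for some 2-forms $\psi_i$ on $\bar M$. For any such $K$, the form $K+\theta^i\wedge q^*\psi_i$ is horizontal, with exterior derivative
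$$q^*(F^i\wedge\psi_i)-\theta^i\wedge q^*d\psi_i.$$
Its fibrewise differential is therefore $-\theta^i\otimes d\psi_i$. A fibrewise differential has no periods, so $d\psi_i=0$. Hence the horizontal form is a pullback $q^*\bar K$, and $d\bar K=F^i\wedge\psi_i$. This proves (4.2)–(4.4).

It remains to verify the structure equations. Equation (2.4a) holds because $\bar P$ is Poisson. Since $J$ preserves $D$, we may apply (3.2) to both $\alpha$ and $J^t\alpha$. This gives $\bar J\bar P=\bar P\bar J^t$.

In particular, $\bar J$ preserves the image of $\bar P$. So both $\varpi_i$ and $i_{\bar J}\varpi_i$ are killed by contraction with any $u_{\bar f}$. For admissible $f$, equations (3.5a) and (4.3) then give
$$\Upsilon_{f,Z}=q^*\bar\Upsilon_{\bar f}+\theta^i(u_f)\,q^*\varpi_i,$$
$$i_{u_f}\Phi_Z=q^*(i_{u_{\bar f}}\bar\Phi)-\theta^i(u_f)\,q^*(i_{\bar J}\varpi_i).$$
In (3.5b), the extra term is killed by $u_g$. In (3.5c), the two extra terms cancel. Since $u_f$ and $J_Z$ project to $u_{\bar f}$ and $\bar J$, what remains is the pullback of (2.4b) and (2.4c) for the barred tensors. As $\bar f$ and $\bar g$ are arbitrary, these equations hold on $\bar M$. ∎

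*Proof of Theorem 1.* If the structure is reducible, there is an adapted frame with $\eta=0$. So both conditions are necessary. Conversely, if they hold, Theorem 2 with $r=0$ gives (3.3) and the structure equations, with $\bar H$ and $\bar\Phi$ closed.

Let two frames satisfying (3.3) differ by $b$. Then $b(D,TZ)=0$ by Lemma 1, and $d_Vb_Z=0$ by (3.9). So $b_Z=q^*\bar b$. For $X\in TZ$, the covector $b(\cdot,X)$ annihilates $D$. Hence $PbX$ is tangent to $Z$, and by (3.2) it projects to $\bar P\bar b\,dq(X)$. It follows that $\phi_Z=q^*\bar\phi$, and the reduced quadruples differ by the $\bar b$ transformation.

In a frame satisfying (3.3), $W_Z=q^*\bar W$. Since $dW$ is frame independent, $dW=0$ implies $d\bar W=0$.

Finally, assume (2.5). For $\alpha\in N^*Z$ and $X\in TZ$,
$$Q(u_\alpha,X)=\alpha(PQX)=-\alpha(J^2X+X)=0.$$
So $Q(D,TZ)=0$. Moreover, $i_vdQ_Z=i_v\Phi_Z=0$ for vertical $v$, whence $Q_Z=q^*\bar Q$. As for $b$ above, $PQX$ projects to $\bar P\bar Q\,dq(X)$. Thus, the skewness of $Q_J$ and each relation in (2.5), restricted to $Z$, yield their barred counterparts. ∎

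The condition $J^tR\subset R$ is empty when $Z$ is transverse to the symplectic leaves, since then $R=0$. The anomaly vanishes when the fibres have $H^1=0$ with real coefficients. By (3.10) and continuity of the periods, it also vanishes when $\bar P$ has corank at most one on a dense set. So, for transverse $Z$ in either of these cases, *every* twisted PqN structure with bivector $P$ is reducible.

## 5. The Hitchin–Weil model

Let a connected Lie group $G$ act on $M$ on the right. The master equations of the Hitchin–Weil model [4] state that the action is generated by $u_\xi=u_{\mu_\xi}$, where $\mu:M\to\mathfrak g^*$ satisfies
$$\{\mu_\xi,\mu_\zeta\}=\mu_{[\xi,\zeta]},$$
and that its moment 1-forms are $\tau_\xi=J^td\mu_\xi$. We write $\Upsilon_\xi=\Upsilon_{\mu_\xi}$.

Fix $a\in\mathfrak g^*$. Assume that its stabilizer $G_a$ is connected, as is automatic for compact $G$ or for $a=0$. Assume also that $G_a$ acts freely and properly on $Z=\mu^{-1}(a)$.

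If $u_\xi$ vanishes at a point of $Z$, then $a([\xi,\cdot])=0$. So $\xi\in\mathfrak g_a$, and $\xi=0$ by freeness. Hence $Z$ is a submanifold, $R=0$, the bundle $D$ is spanned by the $u_\xi$, and $V$ is tangent to the $G_a$-orbits. We are in the setting of sect. 3, with $\bar M=Z/G_a$.

The constraints of sect. 3 can be read off the model itself. Freeze its degree 0 Weil superfield at the constant $-a$, and set the other three Weil superfields to zero. By the formulas in sect. 5 of [4], the BV variations of the Weil superfields then vanish exactly when
$$\mu(x)=a,\qquad u_\xi^by_b+\tau_{\xi b}\,dx^b=0.$$
In an adapted frame, $\tau_\xi$ vanishes on $TZ$. So these equations say that $x$ lies in $Z$ and $y$ annihilates $D$.

We now compute the anomaly directly on $M$. By (2.1) and (2.4b),
$$l_{u_f}\tau_g=\tau_{\{f,g\}}+i_{u_g}\Upsilon_f.$$
Apply $d$, and use $d\Upsilon_f=-l_{u_f}H$ and $[u_f,u_g]=u_{\{f,g\}}$. The result is
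$$l_{u_f}\Upsilon_g-l_{u_g}\Upsilon_f=\Upsilon_{\{f,g\}}. \tag{5.1}$$

For $k\in G$, let $k\cdot T$ be the pullback of a tensor $T$ by $x\mapsto xk$. This is a left action, with derivative $l_{u_\xi}$. Define an $\Omega^2(M)$-valued 1-form $\vartheta$ on $G$ by
$$\vartheta_k(k\xi)=k\cdot\Upsilon_\xi.$$
By (5.1), $\vartheta$ is closed on $G$. Its periods define the *monodromy* homomorphism
$$\mathfrak m:\pi_1(G)\to\Omega^2(M),\qquad \mathfrak m(\gamma)=\oint_\gamma\vartheta. \tag{5.2}$$

Let $d_G$ denote the de Rham differential of $G$. By (2.7), a change of frame adds $-d_G(k\cdot b)$ to $\vartheta$. So $\mathfrak m$ is frame independent. Further, $P\vartheta=d_G(k\cdot J)$, and the exterior derivative of $\vartheta$ along $M$ is $-d_G(k\cdot H)$. Therefore
$$P\,\mathfrak m(\gamma)=0,\qquad d\,\mathfrak m(\gamma)=0. \tag{5.3}$$

**Theorem 3.**

*(a) The structure is reducible at the level $a$ if and only if $\mathfrak m(\gamma)$ vanishes at the points of $Z$ for every loop $\gamma$ in $G_a$. This always holds if $\pi_1(G)$ is finite.*

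*(b) Let $U$ be an invariant open set on which $G$ acts properly. The equations $l_{u_\xi}b=\Upsilon_\xi$, $\xi\in\mathfrak g$, have a solution $b$ on $U$ if and only if $\mathfrak m$ vanishes on $U$.*

*(c) Let $G$ be compact. Then Theorem 2 always applies. The structure is reducible at the level $a$ if and only if, in some frame, all the $\Upsilon_\xi$ vanish on an invariant neighbourhood of $Z$.*

*Proof.* (a) Work in an adapted frame. For $\xi\in\mathfrak g_a$, the function $\mu_\xi$ is admissible and constant on $Z$. So $\Upsilon_{\xi,Z}=\eta(u_\xi)$. The action of $G_a$ covers the identity of $\bar M$. Hence, for $z\in Z$ and a loop $\gamma$ in $G_a$,
$$\mathfrak m(\gamma)|_{T_zZ}=q^*\mathfrak a(z\gamma).$$
Since $R=0$, we have $T_zZ+\operatorname{im}P=T_zM$. By (5.3), $\mathfrak m(\gamma)$ therefore vanishes at $z$ exactly when its restriction to $T_zZ$ does. Now apply Theorem 1. A homomorphism from a finite group to a real vector space is zero, which gives the last claim.

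(b) If $b$ is a solution, then $\vartheta=d_G(k\cdot b)$ has no periods. Conversely, if the periods vanish, $c(k)=\int_1^k\vartheta$ is well defined and smooth. It satisfies
$$c(hk)=c(h)+h\cdot c(k).$$
We average, as is done for compact groups in [13]. A proper action admits a smooth cutoff function $\chi$. Its support meets the saturation of each compact set in a compact set, and $\int_Gk\cdot\chi\,dk=1$ for a left Haar measure. Put
$$b=-\int_G(k\cdot\chi)\,c(k)\,dk.$$
Then
$$h\cdot b=-\int_G(hk\cdot\chi)\big(c(hk)-c(h)\big)\,dk=b+c(h).$$
Differentiating at $h=1$ gives $l_{u_\xi}b=\Upsilon_\xi$.

(c) Choose a principal connection on $Z\to\bar M$, and pair it with a basis of the invariant elements of $\mathfrak g_a^*$. The resulting forms $\theta^i$ have basic differentials. On each fibre they give a basis of $H^1(G_a,\mathbb R)$. So Theorem 2 applies.

If the $\Upsilon_\xi$ vanish on an invariant neighbourhood of $Z$, so does $\mathfrak m$, and (a) gives reducibility.

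Conversely, assume reducibility. The group $G_a$ contains a maximal torus of $G$, so $\pi_1(G_a)\to\pi_1(G)$ is onto. By (a), $\mathfrak m$ vanishes along $Z$. By (5.3), each $\mathfrak m(\gamma)$ is invariant under all Hamiltonian flows. It therefore vanishes on the union $U$ of the symplectic leaves meeting $Z$. This set is invariant, and it is open because $Z$ is transverse to the leaves. Apply (b) on $U$, and extend $b$ to $M$ after multiplying it by an invariant function supported in $U$ and equal to 1 near $Z$. By (2.7), this is the required frame. ∎

Thus, for compact groups, the condition $\Upsilon_\xi=0$ of [11] is not only sufficient but also necessary, once it is read up to $b$ transformation and near the level set. For compact semisimple groups, it can always be arranged globally.

As an instance, take any Poisson–Nijenhuis manifold with a Hamiltonian action of such a group. At every free level, the quotient is a twisted PqN manifold with $d\bar W=0$, whether or not the action preserves $J$.

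## 6. Closed fluxes on the quotient

One might hope to bypass the anomaly by discarding $\bar H$ and $\bar\Phi$. In the setting of Theorem 2, say that $(\bar P,\bar J)$ *admits closed fluxes* if $(H',\bar P,\bar J,\Phi')$ is a twisted PqN structure for some closed forms $H'$, $\Phi'$. The anomaly obstructs this weaker property too.

**Theorem 4.** *Suppose that $(\bar P,\bar J)$ admits closed fluxes. Then, for every symplectic leaf $L$ of $\bar M$ and every smooth map $\sigma:S^2\to L$,*
$$\Big(\int_{S^2}\sigma^*F^i\Big)\varpi_i=0\quad\text{at all points of }L. \tag{6.1}$$
*In particular, consider a circle quotient whose Euler class is nonzero on some sphere in each leaf. Then closed fluxes exist if and only if the structure is reducible.*

*Proof.* Here $f$, $g$ denote functions on $\bar M$. Put $K=\bar H-H'$. Subtracting the two instances of (2.4b) gives $i_{u_g}i_{u_f}K=0$. By (3.6), (4.2) and (4.4),
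$$l_{u_f}i_{u_g}K-l_{u_g}i_{u_f}K-i_{[u_f,u_g]}K=F^i(u_f,u_g)\,\varpi_i. \tag{6.2}$$

We use the linear holonomy of the leaf [18]. For $x\in L$, let $E_x\subset\wedge^2T_x^*\bar M$ consist of the forms killed by $\bar P$ and by the linearizations of all Hamiltonian vector fields vanishing at $x$. Hamiltonian flows permute these spaces and act transitively on $L$. So the $E_x$ form a vector bundle $E$ over $L$.

For a section $\beta$ of $E$, the value of $l_{u_f}\beta$ at $x$ depends on $f$ only through $u_f(x)$. Hence $\nabla_{u_f}=l_{u_f}$ defines a connection on $E$. It is flat, because $[l_{u_f},l_{u_g}]=l_{u_{\{f,g\}}}$. By (4.2), the $\varpi_i$ are parallel sections of $E$.

Suppose that $u_f(x)=0$. At $x$, the right side of (6.2) vanishes, and
$$l_{u_g}i_{u_f}K=i_{[u_g,u_f]}K.$$
So (6.2) reduces to $l_{u_f}i_{u_g}K=0$ at $x$. Therefore $\kappa(v)=i_vK$ is an $E$-valued 1-form on $L$, and (6.2) reads
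$$d_\nabla\kappa=F^i|_L\otimes\varpi_i.$$
The flat bundle $\sigma^*E$ is trivialized by parallel sections. Stokes' theorem now gives (6.1) on $\sigma(S^2)$, and parallel transport gives it on all of $L$.

In the circle case, (6.1) forces $\varpi=0$, and Theorem 1 applies. The converse is immediate. ∎

**Example 1.** The constraints (4.2) are the only ones on the anomaly. Let $N$ carry a twisted PqN structure, and let $\varpi$ be a 2-form on $N$ satisfying (4.2). On $M=T^*S^1\times N$, with angle $t$, take the product bivector and
$$J=0\oplus J_N,\qquad H=H_N-dt\wedge\varpi,\qquad \Phi=\Phi_N-dt\wedge i_{J_N}\varpi.$$
Both forms are closed. Relative to the product structure, $\Upsilon_f$ changes by $dt(u_f)\varpi$. This term is killed by $P$ in (2.4b), and it cancels the change of $i_{u_f}\Phi$ in (2.4c). So we have a twisted PqN structure.

Reduction by rotations of $S^1$ returns $N$, with anomaly form $\varpi$ and $F=0$. For $\varpi\neq0$, the structure is not reducible, although closed fluxes exist. The hypothesis on the Euler class in Theorem 4 therefore cannot be dropped.

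**Example 2.** Let $S$ be a compact connected Riemann surface. Give $M=\mathbb{CP}^2\times S$ the product of the Fubini–Study symplectic structure and the complex structure of $S$. This is a generalized complex structure with $H=\Phi=0$. Let the circle act by
$$[z_0:z_1:z_2]\mapsto[z_0:e^{it}z_1:e^{it}z_2].$$
Normalize $P$ so that $\nu=(|z_1|^2+|z_2|^2)/|z|^2$ is a moment map. Choose a nonconstant smooth function $c:S\to(0,1)$. Since $c$ is a Casimir,
$$\mu=\nu-c$$
is also a moment map. All the Hitchin–Weil master equations hold, and $P$, $J$, $Q$, $H$ are even strictly invariant.

The action is free on $Z=\mu^{-1}(0)\cong S^3\times S$, and $\bar M=\mathbb{CP}^1\times S$. The leaf over $s\in S$ is a sphere with area a fixed nonzero multiple of $c(s)$. Here
$$\varpi=-d(J^tdc),$$
which is not zero, because $c$ is not harmonic. The form $F$ represents the Euler class of the Hopf fibration, up to normalization. By Theorem 4, $(\bar P,\bar J)$ admits no closed fluxes.

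More is true: *no twisted generalized complex structure on $\bar M$ has Poisson bivector $\bar P$.* This is an instance of Bailey's pluriharmonicity obstruction [19]. For completeness, we derive it from (2.4b).

Suppose that $(H',\bar P,J',\Phi')$ underlies such a structure. The endomorphism $J'$ preserves $\operatorname{im}\bar P$. By (2.4b), the endomorphism it induces transversally is constant along the leaves. It is therefore an endomorphism $I$ of $TS$, and $I^2=-1$ by (2.5).

The difference $J'-(0\oplus I)$ takes values in $\operatorname{im}\bar P$, and its product with $\bar P$ is skew. It is therefore of the form $\bar Pb$. After a $b$ transformation, we may assume that $J'=0\oplus I$.

Let $X$ be a vector field on $S$, lifted to the product, and put $Y=IX$. Evaluated on $X$ and paired with $dg$, equation (2.4b) becomes
$$\{f,Yg\}-Y\{f,g\}=\{g,Yf\}-H'(u_f,u_g,X),$$
that is,
$$H'(u_f,u_g,X)=(l_Y\bar P)(df,dg).$$
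So, on each leaf, $i_XH'$ is, up to an overall sign, the derivative of the leafwise symplectic form along $IX$. The fibre integral of $H'$ is then a nonzero constant multiple of $I^tdc$.

Since $H'$ is closed, $d(I^tdc)=0$. Hence
$$\int_Sdc\wedge I^tdc=0.$$
The integrand has a fixed sign and vanishes only where $dc$ does. Thus $c$ is constant, a contradiction.

## 7. Discussion

The Hitchin–Weil master equations involve only the Lie algebra $\mathfrak g$. Reduction also depends on $\pi_1(G)$, through the monodromy (5.2). This explains why the proposal of [4] succeeds for compact semisimple groups and fails for the circle. For compact groups, the structure equations always survive on the quotient. What can be lost is the closedness of the fluxes, which the BV form and the Wess–Zumino terms require.

Our analysis is classical and does not address gauge fixing. It assumes that $D$ has constant rank and that the quotient is smooth, so singular levels are not covered. It concerns the characteristic distribution of the constraint, whereas [7] also gives sufficient conditions for other distributions. Finally, Theorem 1 is an exact criterion for reducibility, but (6.1) is in general only proved to be necessary for the weaker property of admitting closed fluxes.

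## Appendix A. Covariance under $b$ transformation

In components,
$$(i_{P\beta}\beta')_{ab}=-P^{cd}(\beta_{ca}\beta'_{db}+\beta'_{ca}\beta_{db}).$$
This is symmetric in $\beta$ and $\beta'$, which shows that (2.6) is an additive action. The relation $J'P=PJ'^t$ is immediate.

Fix $f$, omit it from the notation, and write $\dot b=l_ub$. From (2.1) and $P\tau=-Ju$, one finds
$$\tau'=\tau-i_ub,\qquad J'^t\tau'=J^t\tau-i_u\phi.$$
The first relation gives (2.7). Since $l_uP=0$, it follows that
$$l_uJ'=P\Upsilon-P\dot b=P\Upsilon'.$$
Next,
$$i_u\Phi'-d(J'^t\tau')=i_u\Phi-d(J^t\tau)+l_u\phi,$$
$$l_u\phi=i_{P\Upsilon}b+i_J\dot b-i_{Pb}\dot b,$$
$$i_{J'}\Upsilon'=i_J\Upsilon-i_J\dot b-i_{Pb}\Upsilon+i_{Pb}\dot b.$$
Since $i_{P\Upsilon}b=i_{Pb}\Upsilon$, these relations show that the left side of (2.4c) is unchanged.

The invariance of the condition $dW=0$ is established in [7]; here is a short proof that $dW$ itself is invariant. Let $\Lambda_t=1+t\,i_J+t^2j_J+\dots$ be the automorphism of forms induced by $1+tJ^t$. The operator
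$$\mathcal N=i_J\,d\,i_J-j_J\,d-d\,(i_J^2-j_J)$$
is minus the coefficient of $t^2$ in $\Lambda_t\,d\,\Lambda_t^{-1}$. It is therefore a derivation of degree 1. It kills functions, and (2.4c) gives
$$\mathcal N\alpha=i_Ji_{u_\alpha}H-i_{u_\alpha}\Phi$$
for exact 1-forms $\alpha$, and hence for all.

For $b=\alpha\wedge\beta$, one has $Pb=u_\beta\otimes\alpha-u_\alpha\otimes\beta$. Therefore
$$\mathcal Nb=i_{Pb}\Phi+\beta\wedge i_Ji_{u_\alpha}H-\alpha\wedge i_Ji_{u_\beta}H.$$
The last two terms are the first order variation of $j_JH$ under $\delta J=-Pb$, at fixed $H$. Using also $\delta H=db$ and $\delta\Phi=d\,i_Jb$, we obtain
$$\delta W=d\big((i_J^2-j_J)b\big).$$
By linearity, this holds for every $b$. Integrating along the family of transformations $tb$ shows that $W$ changes by an exact form.

## Appendix B. Fibrewise primitives

Let $E\to\bar M$ be a vector bundle. Let $\lambda$ be a smooth fibrewise closed 1-form on $Z$ with values in $q^*E$, all of whose periods vanish. We show that $\lambda=d_V\beta$ for a smooth section $\beta$ of $q^*E$.

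Cover $\bar M$ by open sets $U_A$ admitting sections $s_A$ of $q$. On $q^{-1}(U_A)$, put
$$\beta_A(z)=\int_{s_A(q(z))}^z\lambda,$$
integrating along any path in the fibre. This is well defined, because the fibres are connected and the periods vanish.

Any such path is covered by finitely many submersion charts. It therefore extends to a smooth family of fibrewise paths from $s_A(q(z'))$ to $z'$, for $z'$ near $z$. So $\beta_A$ is smooth, and $d_V\beta_A=\lambda$.

If $\rho_A$ is a partition of unity subordinate to the cover, then $\beta=\sum_A(q^*\rho_A)\beta_A$ is the required primitive, since $d_Vq^*\rho_A=0$.
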